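\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\fa}{\operatorname{fa}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\corr}{\operatorname{corr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Causal inference without strong-faithfulness:\\ learning arbitrary Gaussian DAGs in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guarantees for learning a directed acyclic graph (DAG) from observational data usually rest on strong-faithfulness. Uhler, Raskutti, B\"uhlmann and Yu showed that, for random edge weights, this assumption can require a sample size exponential in the number $p$ of nodes. We show that this cost can be avoided on any graph. Consider a linear Gaussian model on an arbitrary DAG, with unknown error variances and with independent edge weights of bounded density and bounded support. We give an estimator that sees only the sample correlation matrix and recovers the Markov equivalence class with probability $1-\delta$. Its sample size and running time are polynomial in $p$, $1/\delta$, the ratio of the error variances, and a bound on $\Delta$, the largest factor by which the variance drops from a node to a descendant. Nothing is assumed about degrees, cliques or cycles of the skeleton. The quantity $\Delta$ never exceeds the condition number of the covariance matrix. With high probability it is polynomial for complete DAGs and for dense random DAGs, and for \emph{every} DAG when the weights are uniform on $[-r,r]$ with $r>\mathrm{e}$. In general, no estimator can avoid a dependence on $\Delta$.
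\end{abstract}

\noindent\textit{Key words:} causal inference, (strong) faithfulness, directed acyclic graph, structural equation model, smoothed analysis, anti-concentration.

\section{Introduction}

How much observational data is needed to learn a causal structure? In the framework of directed acyclic graph (DAG) models, it has long been known that almost every choice of parameters allows identification from infinitely many observations \cite{SGS}. This paper asks whether, for most parameters, a polynomial number of observations and a polynomial amount of computation are enough.

Let $G=(V,E)$ be a DAG on $p$ nodes. We write $\pa(v)$ for the parents of $v$ and $\fa(v)=\pa(v)\cup\{v\}$ for its \emph{family}. Every node counts as an ancestor and a descendant of itself, and its other descendants are called \emph{proper}. A \emph{sink} is a node without children, and a \emph{clique} is a set of pairwise adjacent nodes. Two DAGs are \emph{Markov equivalent} if they entail the same conditional independence (CI) relations, which holds exactly when they have the same skeleton and $v$-structures \cite{VP}. Our target is the Markov equivalence class of $G$. Finite-sample theory for this target is mostly built on the following condition \cite{ZS}.

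\begin{defn}
A Gaussian distribution that is Markov to $G$ is \emph{$\lambda$-strong-faithful} if $|\corr(X_u,X_v\mid X_S)|>\lambda$ whenever $u$ and $v$ are not $d$-separated by $S$.
\end{defn}

With $n$ observations, the PC-algorithm needs a version of this condition with $\lambda$ of order at least $n^{-1/2}$ \cite{ZS,KB}. Uhler, Raskutti, B\"uhlmann and Yu \cite{URBY} drew the edge weights uniformly from $[-1,1]$ and found that the condition fails on most of the cube. For the bipartite DAG $K_{2,p-2}$ their bound limits $p$ to $o(\log n)$. They left open how other methods fare, and what happens for other priors and general error variances.

Later work has approached the problem from several sides. Lin et al.\ \cite{LUSB} studied the volume of strong-unfaithful distributions for a fixed graph as $\lambda\to0$. Penalized likelihood \cite{GB} and the sparsest permutation method \cite{RU} replace strong-faithfulness by other conditions on all orderings of the nodes, and both search an exponentially large space. The reduced PC-algorithm \cite{SS} weakens the condition on graphs with few short paths between pairs of nodes. Polynomial guarantees are known when the error variances are equal or satisfy suitable inequalities; see \cite{GH,PK,GTA,DKY}. Such conditions identify the DAG itself \cite{PB}, and they depend on the units of measurement.

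Dense graphs are an obstacle even if every CI test is answered correctly. Mokhtarian et al.\ \cite{MAGK} use $O(p^2+pd^22^d)$ tests, where $d$ is the maximal indegree. Franquesa Mon\'es, Zhang and Uhler \cite{FZU} use $p^{O(s)}$ tests, where $s$ is the size of the largest undirected clique in the essential graph. They also prove that a method which sees only the outcomes of CI tests needs $2^{\Omega(s)}$ of them.

In this paper we show that, for random edge weights, the graph is not an obstacle. Theorem~\ref{thm:main} gives an estimator whose sample size and running time are polynomial, with an exponent that depends only on the bounds on the density and the support of the weights. No graph parameter enters the bound, the error variances are unknown and unequal, and the estimator is invariant to the units of measurement. The one further quantity involved is the variance drop $\Delta$. It is at most the condition number, but it is also small for many dense models whose variances grow exponentially. Theorem~\ref{thm:lower} shows that it cannot be omitted. To our knowledge, this is the first polynomial guarantee for Markov equivalence classes of Gaussian DAGs that places no restriction on the graph.

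Two earlier ideas are used. Deleting nodes one at a time after examining their Markov blankets is the strategy of \cite{MAGK}. Reisach et al.\ \cite{RSW,RTSCW} observed that, with independent random weights, variances and $R^2$ coefficients tend to increase along the causal order. We do not assume that they are sorted. We prove that they accumulate enough to produce a short list of CI tests containing a decisive one. The use of random weights to measure typical difficulty is also in the spirit of smoothed analysis \cite{ST}.

Section~\ref{sec:example} explains the idea on fully connected DAGs, and Section~\ref{sec:setup} defines the model. Section~\ref{sec:comb} describes which nodes can be deleted, and Section~\ref{sec:est} defines the estimator. Section~\ref{sec:bounds} contains the upper and lower bounds on the sample size and their consequences for scaling. We discuss the results in Section~\ref{sec:disc} and prove the auxiliary statements in Section~\ref{sec:proofs}.

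\section{Example: fully connected DAGs}\label{sec:example}

This section is informal. Take the fully connected DAG on $1,\dots,p$ and remove the edge $j-1\to j$. The only CI relation is then the independence of $X_{j-1}$ and $X_j$ given $X_1,\dots,X_{j-2}$. Since the order is unknown, any one of exponentially many partial correlations could be the one that vanishes. Testing all of them is too slow. It is also statistically unsafe, because among so many nonzero partial correlations we should expect some to be exponentially small.

To expose the relation we must marginalize over $p,p-1,\dots,j+1$. At each step, the node $y$ to be marginalized has all the remaining nodes as parents. With random weights, $\var(X_y)$ is unlikely to be much smaller than the \emph{sum} of the variances of its parents. Hence $y$ is near the top when the remaining nodes are sorted by variance. Its position takes $O(1)$ bits to describe on average, so $k$ steps can be guessed from $2^{O(k)}$ candidates rather than $p^k$.

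Variances depend on the units, but the standardized coefficients in the regression of $X_p$ on its parents do not. The squared coefficient of $X_y$ is proportional to $a_{yp}^2\var(X_y)$, where $a_{yp}$ is the weight of $y\to p$. We can sort by these instead. Moreover, variances grow exponentially along a clique, so a node of nearly maximal variance is within $O(\log p)$ steps of the end. For such a node, polynomially many tests decide whether it can be treated as a sink and deleted.

Three difficulties arise for general DAGs. Cliques are embedded in an arbitrary graph. A deleted node may be a sink only in an equivalent DAG, which changes the equations of the remaining nodes. Finally, the tests are chosen using the same weights whose randomness must keep the tested partial correlations away from zero.

\section{General problem setup}\label{sec:setup}

We observe $n$ independent copies of the vector $X$ defined by
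\begin{equation}\label{eq:sem}
X_v=\sum_{u\in\pa(v)}a_{uv}X_u+\varepsilon_v,\qquad v\in V,
\end{equation}
where the errors $\varepsilon_v\sim\mathcal N(0,\sigma_v^2)$ are independent.

\begin{defn}
Model \eqref{eq:sem} is \emph{$(\phi,r)$-random with variance ratio $\kappa$} if the $\sigma_v^2$ are fixed numbers in $[1,\kappa]$ and the weights $a_{uv}$ are independent, each with a density bounded by $\phi$ and supported in $[-r,r]$.
\end{defn}

The weights are drawn once, independently of the errors, and probabilities refer to both. The densities are unknown and may differ between edges. The setting of \cite{URBY} has $\phi=1/2$ and $r=\kappa=1$. Arbitrary bounded weights perturbed by uniform noise of fixed width are also covered.

Given the weights, let $\Sigma$ be the covariance matrix and $\nu_v=\Sigma_{vv}$. Let $\tau_{uv}$ be the total effect of $u$ on $v$, so that $X_v=\sum_u\tau_{uv}\varepsilon_u$. For $S\subset V$ put
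\[
K^S=(\Sigma_{SS})^{-1},\qquad \rho^S_{uv}=-K^S_{uv}\big/\sqrt{K^S_{uu}K^S_{vv}}.
\]
Thus $\rho^S_{uv}$ is the partial correlation of $u$ and $v$ given the rest of $S$. Hats denote the same quantities computed from $\hat\Sigma=n^{-1}\mathbf X^T\mathbf X$, where $\mathbf X$ is the data matrix. Since $1/K^S_{vv}=\var(X_v\mid X_{S\setminus v})$ and $K^V_{vv}=\sigma_v^{-2}+\sum_c a_{vc}^2\sigma_c^{-2}$, we have
\begin{equation}\label{eq:K}
K^S_{vv}\le K^V_{vv},\qquad 1/\kappa\le K^V_{vv}\le 1+(p-1)r^2 .
\end{equation}

\begin{defn}
The \emph{variance drop} is $\Delta=\max\{\nu_u/\nu_v: u\text{ is an ancestor of }v\}$.
\end{defn}

Clearly $\Delta$ is at most $\max_v\nu_v$ and at most the condition number of $\Sigma$. For the analysis we fix a topological order $\prec$ of $G$, which the estimator does not know. The words \emph{earlier}, \emph{later} and \emph{last} refer to this order.

\section{Combinatorial description of terminal nodes}\label{sec:comb}

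Let $G_W$ be the subgraph induced on $W\subset V$, and let $t\in W$. The \emph{blanket} $Q$ of $t$ is the union of the families of $G_W$ that contain $t$. List it from the end as $z_1\succ z_2\succ\cdots$, and put $P_i=Q\setminus\{z_1,\dots,z_i\}$.

\begin{defn}
Let $k\ge0$ be the largest integer such that $\pa(z_i)\cap W=P_i$ for all $1\le i\le k$. We call $z_1,\dots,z_k$ the \emph{chain} of $t$. The node $t$ is \emph{terminal} if it belongs to its chain.
\end{defn}

Every sink of $G_W$ is terminal, and every chain node later than $t$ is a child of $t$. The next result, proved in Section~\ref{sec:proofs}, says that terminal nodes can be deleted and that every other node is exposed by one particular marginal.

\begin{prop}\label{prop:terminal}
Suppose that $X_W$ is Markov to $G_W$.
\begin{enumerate}
\item[(i)] If $t$ is terminal, then $t$ is adjacent to every other node of $Q$, and $X_{W\setminus t}$ is Markov to $G_{W\setminus t}$. Adding $t$ as a sink with parents $Q\setminus t$ to any DAG Markov equivalent to $G_{W\setminus t}$ gives a DAG Markov equivalent to $G_W$.
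\item[(ii)] If $t$ is not terminal, then $t\in P_k$, and there are distinct $u,v\in P_k$ such that $\rho^{P_k\cup L}_{uv}=0$ for every $L\subset W$ that contains no descendant of $t$.
\end{enumerate}
\end{prop}

\section{The estimator}\label{sec:est}

The estimator has one tuning parameter $B\ge\max\{p,\kappa,2\}$. Enlarging the constants if necessary, we assume $\phi,r\ge1$ and $B\ge\max\{4\phi+4,\,r^2+1\}$. Put
\begin{gather*}
q=\frac12+\frac{1}{2+2(960\phi)^{-2}}<1,\qquad C_1=1+(2r^2)^{1/4}(8\phi)^{1/2}(1+480\phi),\\
m=1+\Bigl\lceil\frac{13\log B}{\log(1/q)}\Bigr\rceil,\qquad N=(B^3C_1^m)^4,\qquad \Lambda=5B^28^mN^2,\\
\gamma=\frac1{112\phi B^{12}\Lambda},\qquad \lambda=\frac{\gamma^2}{2B^{36}},\qquad\eta=\frac\lambda8 .
\end{gather*}
For fixed $\phi$ and $r$, we have $m=O(\log B)$, and $N,\Lambda,1/\gamma,1/\lambda,1/\eta$ are all $B^{O(1)}$.

Rank the nodes by decreasing variance inflation factor $\hat h_v=\hat\Sigma_{vv}\hat K^V_{vv}$. Here and below, ties are broken by node labels. Start with $W=V$. While $W\neq\emptyset$, \emph{examine} the nodes $t\in W$ in rank order, as follows.

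\begin{enumerate}
\item Put $Q=\{t\}\cup\{u\in W\setminus t:|\hat\rho^W_{tu}|>\lambda\}$ and $L=\{u\in W:\hat h_u<\hat h_t/B^6\}$.
\item Form the list $\mathcal P$ consisting of $Q$ and of all sets obtained in the following way.
\begin{enumerate}
\item Choose $z\in Q$ and a set $F$. Either $F=Q$, or $Q\subset F\subset Q_x$ for a previously deleted node $x$ with $|Q_x\setminus Q|\le2m$.
\item Sort $Q\setminus z$ by decreasing score $(\hat K^F_{uz})^2\hat\Sigma_{uu}$.
\item Choose $0\le j\le m$ and positive integers $n_1,\dots,n_j$ with product at most $N$. Strike out the entry in position $n_1$, then the entry in position $n_2$ of what is left, and so on. The remaining nodes form the set.
\end{enumerate}
\item \emph{Reject} $t$ if some $P\in\mathcal P$ with $t\in P$ contains distinct nodes $u,v$ with $|\hat\rho^{P\cup L}_{uv}|\le\lambda$.
\end{enumerate}
The first node $t$ that is not rejected is deleted from $W$. We record $Q_t=Q$, give $t$ the parents $Q_t\setminus t$, and start again from the top of the ranking. If all nodes are rejected, the estimator reports failure. Otherwise it ends with a DAG $\hat G$.

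The scores in 2(b) are proportional to the squared standardized coefficients in the regression of $X_z$ on $X_{F\setminus z}$. All steps are unchanged when the variables are rescaled, so $\hat G$ is a function of the sample correlation matrix. The number of choices in 2(c) is at most
\[
\sum_{j=0}^m\ \sum_{n_1,\dots,n_j\ge1}\frac{N^2}{(n_1\cdots n_j)^2}\le 2^{m+1}N^2 .
\]
There are at most $2p^24^m$ choices in 2(a). Hence $|\mathcal P|\le\Lambda$, and the estimator uses $B^{O(1)}$ arithmetic operations and comparisons.

The analysis needs two probabilistic lemmas, both proved in Section~\ref{sec:proofs}. The first concerns the weights alone. Define
\[
\xi_y=\nu_y\Big/\sum_{u\in\pa(y)}\nu_u,\qquad R_{yz}=1+\frac{2r^2}{a_{yz}^2\,\xi_y}\quad(y\in\pa(z)),
\]
with $\xi_y=\infty$ if $y$ has no parents.

\begin{lemma}\label{lem:weights}
With probability at least $1-(4\phi+2)B^{-2}$, the following statements hold.
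\begin{enumerate}
\item[(W1)] $|a_{uv}|\ge B^{-4}$ for every edge.
\item[(W2)] $\tau_{uv}^2\nu_u\le B^{14}\nu_v$ for all $u,v$.
\item[(W3)] If the last $j$ nodes $y_1\succ\dots\succ y_j$ of a family form a clique, then $\nu_{y_1}+\dots+\nu_{y_j}\ge B^{-4}q^{1-j}\nu_{y_j}$.
\item[(W4)] For every $z$, the product of the $R_{yz}$ over the last $m$ parents $y$ of $z$ (all parents, if there are fewer) is at most $N$.
\end{enumerate}
\end{lemma}

The second lemma deals with the adaptive choice of tests. The \emph{ideal run} follows the estimator with two changes: it takes $Q$ to be the true blanket of $t$ in $G_W$, and it rejects $t$ exactly when $t$ is not terminal. The ranking, the sets $L$ and the lists $\mathcal P$ are still computed from the data. By Proposition~\ref{prop:terminal}(i), $X_W$ is Markov to $G_W$ throughout the ideal run, and its output is Markov equivalent to $G$.

Let $\mathcal F$ consist of the following sets, for all pairs $(W,t)$ examined in the ideal run:
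\[
P\cup L\quad(P\in\mathcal P),\qquad W\setminus\{\text{proper descendants of }c\}\quad(c\in W).
\]
Call a set $S$ \emph{degenerate} if there are a node $c\in S$ with no proper descendant in $S$, and distinct $u,v\in S\cap\fa(c)$, such that $|K^S_{uv}|\le\gamma^2K^S_{cc}$.

\begin{lemma}\label{lem:adaptive}
Condition on any $n\times p$ matrix of errors of rank $p$. The probability that $\mathcal F$ contains a degenerate set is at most $B^{-2}$.
\end{lemma}

\section{Bounds on the sample size}\label{sec:bounds}

\begin{theorem}[General upper bound]\label{thm:main}
For all $\phi$ and $r$ there is a constant $C=C(\phi,r)$ with the following property. Let $G$ be any DAG on $p$ nodes, and consider any $(\phi,r)$-random model on $G$ with variance ratio $\kappa$. Let $B\ge\max\{p,\kappa,2\}$ and $n\ge B^C$. Given the sample correlation matrix, the estimator uses at most $B^C$ arithmetic operations and comparisons, and
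\[
\PP\bigl(\Delta\le B\text{ and the estimator fails to return a DAG Markov equivalent to }G\bigr)\le\frac1B .
\]
\end{theorem}

The theorem applies to the complete DAG, where any method that sees only the outcomes of CI tests needs exponentially many of them \cite{FZU}. There is no conflict, because our estimator uses the sizes of sample coefficients to decide which tests to perform.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound on the running time was shown in Section~\ref{sec:est}. Choose $C$ so large that also $n\ge2B^4/\eta^2$. Let $\hat J$ be the sample covariance matrix of the standardized errors $\varepsilon_v/\sigma_v$. Since $\EE\|\hat J-I\|_F^2=p(p+1)/n$, we have $\|\hat J-I\|\le\eta$ with probability at least $1-B^{-2}$. On this event the error matrix has rank $p$, and $(1-\eta)\Sigma\preceq\hat\Sigma\preceq(1+\eta)\Sigma$. Take principal submatrices, invert, and use \eqref{eq:K}. For all $S,u,v$ this gives
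\begin{equation}\label{eq:sample}
|\hat K^S_{uv}-K^S_{uv}|\le2\eta B^2,\qquad|\hat\rho^S_{uv}-\rho^S_{uv}|\le4\eta=\lambda/2,\qquad \nu_v/B^2\le\hat h_v\le B^3\nu_v .
\end{equation}
By Lemmas~\ref{lem:weights} and~\ref{lem:adaptive}, with probability at least $1-(4\phi+4)B^{-2}\ge1-1/B$ this event occurs, (W1)--(W4) hold, and $\mathcal F$ has no degenerate set. Assume all this and $\Delta\le B$. We show that the estimator makes the same decisions as the ideal run. Fix a pair $(W,t)$ examined in the ideal run, and let $M=\max_{v\in W}\nu_v$.

\medskip
\emph{Step 1: variances.} We claim:
\begin{enumerate}
\item[(a)] $\nu_x\ge M/B^6$ if $x=t$ or $x$ has been deleted;
\item[(b)] $L$ contains no descendant of $t$;
\item[(c)] $\var(X_c\mid X_L)\le B^{34}$ for every $c\in W$.
\end{enumerate}
For (a), let $W'\supset W$ be the current set when $x$ was deleted, or $W'=W$ if $x=t$. Each $v\in W$ has a descendant $s$ that is a sink of $G_{W'}$. Sinks are terminal, so $s$ is not ranked before $x$. Thus $\hat h_x\ge\hat h_s$, and \eqref{eq:sample} gives $\nu_x\ge\nu_s/B^5\ge\nu_v/B^6$.

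For (b), a descendant $y$ of $t$ satisfies $\hat h_y\ge\nu_y/B^2\ge\nu_t/B^3\ge\hat h_t/B^6$.

For (c), let $U$ be the set of nodes of $V$ all of whose ancestors have variance below $M/B^{17}$. By (a), $U\subset W$. For $u\in U$ we have $\hat h_u<M/B^{14}\le\nu_t/B^8\le\hat h_t/B^6$, so $U\subset L$. Every $y\notin U$ has $\nu_y\ge M/B^{18}$, and hence $\tau_{yc}^2\le B^{32}$ by (W2). Since $U$ is closed under taking ancestors, $X_U$ carries the same information as $\varepsilon_U$. Therefore
\[
\var(X_c\mid X_L)\le\var(X_c\mid X_U)=\sum_{y\notin U}\tau_{yc}^2\sigma_y^2\le p\kappa B^{32}\le B^{34}.
\]

\emph{Step 2: chains are short.} Suppose that $k\ge1$ and put $z=z_1$, so that $Q=\fa(z)\cap W$. Let $Y$ consist of the chain nodes $z_i\succeq t$ and the deleted parents of $z$. We claim that $Y$ lies among the last $m$ nodes of $\fa(z)$.

Let $y$ be the earliest node of $Y$. We first check that any two nodes $u,v\succeq y$ of $\fa(z)$ are adjacent. Suppose one of them has been deleted, and let $u$ be the one deleted first. At that time $u,v,z$ were all present, so $v\in Q_u$, and Proposition~\ref{prop:terminal}(i) applies. Now suppose $u,v\in W$. If $y$ is a chain node, then $u$ and $v$ are chain nodes, and hence adjacent. If $y$ is a deleted parent of $z$, then $u$ and $v$ lie in $Q_y$ and are later than $y$. They then belonged to the chain of the terminal node $y$, and again they are adjacent.

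Thus $\{u\in\fa(z):u\succeq y\}$ is a clique, say of size $j$. Its nodes are ancestors of $z\in W$, so their variances sum to at most $pBM\le B^2M$. The node $y$ is deleted, equal to $t$, or a child of $t$, so $\nu_y\ge M/B^7$ by (a). Now (W3) gives $q^{1-j}\le B^{13}$, and hence $j\le m$.

Applied at the time of its deletion, the claim also shows that each deleted node $x$ has at most $m$ later nodes in $Q_x$.

\medskip
\emph{Step 3: if $t$ is not terminal, then $P_k\in\mathcal P$.} If $k=0$, then $P_k=Q$. Otherwise let $z=z_1$. We first show that $F=\fa(z)$ is an allowed choice in 2(a). If no parent of $z$ has been deleted, then $F=Q$. Otherwise let $x$ be the first deleted parent. When $x$ was deleted, all of $F$ was present and $z$ was in the chain of $x$. Hence $F=\{u\in Q_x:u\preceq z\}$. So $Q_x\setminus Q$ consists of the deleted parents of $z$ and the nodes of $Q_x$ later than $z$. By Step 2 it has at most $2m$ elements.

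For this $F$ we have $K^F_{uz}=-a_{uz}/\sigma_z^2$, which is at least $B^{-5}$ in absolute value by (W1). By \eqref{eq:sample} and the choice of $\eta$, the score of $u$ is within a factor $\sqrt2$ of $a_{uz}^2\nu_u/\sigma_z^4$.

Strike out $z_2,\dots,z_k$ in this order. When $y=z_i$ is struck out, the other remaining entries form $P_i\subset\pa(y)$. Any entry $u$ ahead of $y$ satisfies $a_{uz}^2\nu_u\ge a_{yz}^2\nu_y/2$, and so $\nu_u\ge a_{yz}^2\nu_y/(2r^2)$. The variances of the parents of $y$ sum to $\nu_y/\xi_y$, so the position of $y$ is at most $R_{yz}$. All chain nodes are later than $t$, so by Step 2 the nodes $z_2,\dots,z_k$ are among the last $m$ parents of $z$. By (W4) the product of their positions is at most $N$. Hence $P_k\in\mathcal P$.

\medskip
\emph{Step 4: the decisions agree.} Suppose that $S\in\mathcal F$, that $c\in S\cap W$ has no proper descendant in $S$, and that $L\subset S\setminus c$. By (c), $K^S_{cc}\ge B^{-34}$. Since $S$ is not degenerate,
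\begin{equation}\label{eq:gap}
|K^S_{uv}|>\gamma^2B^{-34}=2\lambda B^2\qquad\text{for distinct }u,v\in S\cap\fa(c).
\end{equation}
All diagonal entries of all the matrices $K^S$ are at most $B^2$. So by \eqref{eq:sample}, an entry of the size in \eqref{eq:gap} gives a sample partial correlation larger than $\lambda$ in absolute value. A zero entry gives one smaller than $\lambda$.

Consider first the blanket. If $u\in W$ is outside the blanket of $t$, then $K^W_{tu}=0$ by the Markov property. If $u\ne t$ is in the blanket, let $c$ be the last node of $W$ whose family contains both $t$ and $u$. Let $S$ be $W$ minus the proper descendants of $c$. The density of $X_W$ is the density of $X_S$ times the conditional densities of the nodes of $W\setminus S$ given their parents in $G_W$. None of the latter factors involves both $t$ and $u$, so $K^W_{tu}=K^S_{tu}$. Since $c$ is $t$ or a child of $t$, (b) gives $L\subset S\setminus c$, and \eqref{eq:gap} applies. Thus the estimator finds the true blanket. By induction over the run, it then forms the same list $\mathcal P$ as the ideal run.

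Suppose that $t$ is terminal. Take $P\in\mathcal P$ with $t\in P$, and let $c$ be the last node of $P$. Then $c$ is a chain node with $c\succeq t$, so $P\subset\fa(c)$ and $c$ is a descendant of $t$. By (b), inequality \eqref{eq:gap} applies to $S=P\cup L$ and every pair in $P$. Hence $t$ is not rejected.

Suppose that $t$ is not terminal. By Step 3, $P_k\in\mathcal P$. By (b) and Proposition~\ref{prop:terminal}(ii), $t\in P_k$ and some pair in $P_k$ has $\rho^{P_k\cup L}_{uv}=0$. Hence $t$ is rejected.

The estimator therefore coincides with the ideal run, whose output is Markov equivalent to $G$.
\end{proof}

The restriction on $\Delta$ is not an artifact of the method. If variances first grow and then decay along a path, the direction of the whole path can be almost invisible.

\begin{theorem}[Lower bound]\label{thm:lower}
There is an absolute constant $\kappa_0$ with the following property. Let $p\ge4$ be even and $n\le2^{p-3}$. For every estimator based on $n$ observations, there is a $(10,4)$-random model with variance ratio $\kappa_0$ in which the estimator misses the Markov equivalence class with probability at least $1/(60p)$. The skeleton of its DAG is a tree of maximal degree at most three.
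\end{theorem}

In these models $\Delta\le\max_v\nu_v\le\mathrm e^{O(p)}$. So no sample size polynomial in $p$, $\kappa$ and the inverse error probability suffices for all $(\phi,r)$-random models. A positive power of the bound on $\Delta$ is needed, even with known units and unlimited computation.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $p=2\ell+2$. Let $G$ be the path $0\to1\to\dots\to2\ell$ together with the edge $w\to\ell$. Let $H$ be the path $2\ell\to\dots\to0$ together with the edge $w\to\ell-1$. The skeletons differ. We ignore $w$ until the last part of the proof, and write $\Gamma$ for the covariance matrix of the path and $\nu_i=\Gamma_{ii}$.

Let the edge $i-1\to i$ have weight $a_i>0$ and error variance $s_i$. Put $t_i=s_i/a_i^2$ and $\zeta_i=t_i/\nu_{i-1}$. The reversed path represents the same $\Gamma$ with root variance $\nu_{2\ell}$, weights $b_i=a_i\nu_{i-1}/\nu_i$ and error variances $s_i'=s_i\nu_{i-1}/\nu_i$. With $t_i'=s_i'/b_i^2$, direct calculation gives
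\begin{equation}\label{eq:rev}
\nu_i=\nu_{i-1}\frac{s_i}{t_i}(1+\zeta_i),\qquad s_i'=\frac{t_i}{1+\zeta_i},\qquad t_i'=s_i(1+\zeta_i).
\end{equation}
Reversal preserves the measure
\[
\mu=\frac{d\nu_0}{\nu_0}\prod_i\frac{da_i\,ds_i}{s_i^2}=\frac{d\nu_0}{\nu_0}\prod_i\frac{ds_i\,dt_i}{2(s_it_i)^{3/2}} .
\]
Indeed, for a single edge $\mu$ equals $d\Gamma/(\det\Gamma)^2$, which is symmetric in the two nodes. The path can be reversed one edge at a time, starting at the root.

Let $(I_i,J_i)=([8,16],[1,2])$ for $i\le\ell$, and $(I_i,J_i)=([1,2],[8,16])$ for $i>\ell$. Let $D$ be a large absolute constant. The prior for $G$ is $\mu$, normalized on the box $\nu_0\in[D,64D]$, $(s_i,t_i)\in I_i\times J_i$. The prior for $H$ is the corresponding measure for the reversed path, normalized on the box $\nu_{2\ell}\in[D,64D]$, $(s_i',t_i')\in J_i\times I_i$. The two boxes have equal mass. In both priors $w$ has variance $1$ and its edge has an independent weight uniform on $[-1,1]$. Given the error variances, the path weights are independent and uniform on subintervals of $[1/4,4]$ of length at least $1/10$. So both priors are mixtures of $(10,4)$-random models with $\kappa_0=64D$.

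Put $d_i=\min\{i,2\ell+1-i\}$ and $\Pi=\prod_is_i/t_i$. Under the prior for $G$, let $\mathcal E$ be the event that
\begin{enumerate}
\item[(1)] each $s_i$ and $t_i$ stays in its interval when multiplied or divided by $1+64\cdot4^{-d_i}/D$;
\item[(2)] $\Pi\in[1/4,4]$;
\item[(3)] $\nu_0\in[4D,8D]$.
\end{enumerate}
For large $D$, (1) has probability at least $1/2$. Given (1), the sums $\sum_{i\le\ell}\log(s_i/t_i)$ and $\sum_{i>\ell}\log(t_i/s_i)$ are independent and identically distributed on an interval of length $\ell\log4$. Cut this interval into $\ell$ equal parts. The two sums fall into the same part with probability at least $1/\ell$, and then (2) holds. Event (3) is independent of the others and has probability $1/6$. Thus $\PP(\mathcal E)\ge1/(12\ell)$.

On $\mathcal E$, \eqref{eq:rev} gives $\nu_i\ge D4^{\min\{i,2\ell-i\}}$, and hence $\zeta_i\le64\cdot4^{-d_i}/D$. For large $D$ we get $\prod_i(1+\zeta_i)\le2$ and $\nu_{2\ell}\in[D,64D]$. By (1) and \eqref{eq:rev}, the reversed parameters lie in the box for $H$.

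Now let $\beta$ be the weight of $w\to\ell$ in $G$, and give $w\to\ell-1$ in $H$ the weight $-b_\ell\beta$. On $\mathcal E$ we have $b_\ell\in[1/4,1/2]$. Since reversal preserves $\mu$, the image of the prior for $G$ restricted to $\mathcal E$ is at most four times the prior for $H$.

Given $X_w$, the path has covariance matrix $\Gamma$ in both models. In $G$, its mean is $\beta X_w\Gamma_{i\ell}/\nu_\ell$ at nodes $i\ge\ell$ and zero elsewhere. In $H$, its mean is $-\beta X_w\Gamma_{i\ell}/\nu_\ell$ at nodes $i<\ell$ and zero elsewhere. The difference is $\beta X_w/\nu_\ell$ times column $\ell$ of $\Gamma$. So the Kullback--Leibler divergence of the two models is $\beta^2/(2\nu_\ell)\le4^{-\ell}$.

By Pinsker's inequality, samples of size $n\le4^\ell/2$ from the two models are within total variation distance $1/2$. The two error probabilities therefore sum to at least $1/2$. Integrating over $\mathcal E$, the average errors under the two priors satisfy $e_G+4e_H\ge1/(24\ell)$. One of them is at least $1/(120\ell)\ge1/(60p)$, and so is the error in some component of that mixture.
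\end{proof}

\subsection{Scaling and the variance drop}

We now bound $\Delta$. The \emph{directed diameter} of $G$ is the largest length of a shortest directed path from a node to one of its descendants.

\begin{prop}\label{prop:drop}
In a $(\phi,r)$-random model with variance ratio $\kappa$, the following bounds hold for all $x>0$.
\begin{enumerate}
\item[(i)] If the weights have mean zero and $\sum_{u\in\pa(v)}\EE a_{uv}^2\le1$ for all $v$, then $\PP(\Delta>x)\le p^2\kappa/x$.
\item[(ii)] If $G$ has directed diameter $\ell$, then $\PP(\Delta>x)\le p^2(1+8\phi)^{\ell/2}x^{-1/4}$.
\item[(iii)] If $\phi<1/(2\mathrm e)$, there is $\theta=\theta(\phi)>0$ such that $\PP(\Delta>x)\le p^2x^{-\theta/2}$ for every DAG $G$.
\end{enumerate}
\end{prop}

Choosing $B$ in Theorem~\ref{thm:main} as a large enough power of $p\kappa/\delta$ gives the following.

\begin{cor}\label{cor:main}
Fix $\phi$, $r$ and $c_0$. There is a constant $C'$ such that, for $0<\delta\le1/2$, the Markov equivalence class can be recovered with probability at least $1-\delta$ from the correlation matrix of $(p\kappa/\delta)^{C'}$ observations, using as many operations, in each of these cases:
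\begin{enumerate}
\item[(I)] the weights satisfy the conditions of Proposition~\ref{prop:drop}(i);
\item[(II)] $G$ has directed diameter at most $c_0\log p$;
\item[(III)] $\phi<1/(2\mathrm e)$ and $G$ is arbitrary.
\end{enumerate}
\end{cor}

For weights uniform on $[-1,1]$, Case I contains all DAGs of indegree at most three, and so the trees and cycles of \cite{URBY}.

Case II contains complete DAGs and the bipartite DAGs $K_{2,p-2}$. For the latter, the admissible dimension rises from $p=o(\log n)$ under strong-faithfulness to a power of $n$. With probability tending to one, Case II also contains random DAGs with a fixed edge probability $\pi>0$, and random DAGs with expected neighborhood size $d=O(\log p)$. Indeed, the expected number of chordless directed paths of length $\ell$ is at most $p^{\ell+1}(1-\pi)^{\ell(\ell-1)/2}$ in the first model and at most $pd^\ell/\ell!$ in the second.

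Case III contains \emph{all} DAGs with weights uniform on $[-r,r]$, for any fixed $r>\mathrm e$.

\section{Discussion}\label{sec:disc}

Strong-faithfulness asks that exponentially many partial correlations be large at once. We have shown that polynomially many suffice on any graph, provided the data are allowed to select them. For random weights, unknown order, unknown units and unequal error variances then cost only a polynomial factor. Gaussianity of the errors was used only to control $\hat J$; the other steps concern covariance matrices. The upper bound therefore extends to independent errors with bounded kurtosis.

The result has limits. The exponent $C(\phi,r)$ is large, and we do not propose the estimator for practical use in its present form. We need $n>p$; some such requirement is unavoidable for exact recovery when weights can be near zero. The bounds $\phi$ and $r$ are constants, so priors that shrink the weights as the indegree grows are not covered by a polynomial bound.

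Two questions remain. The first is the optimal exponent. The second concerns weights that are exactly uniform on $[-1,1]$. There, Theorem~\ref{thm:main} gives no polynomial bound for DAGs in which variances grow and then decay by superpolynomial factors, while Theorem~\ref{thm:lower} uses other priors. We do not know whether the exact shape of the uniform prior makes these graphs learnable too.

\section{Proofs}\label{sec:proofs}

We write $\|\cdot\|$ for the standard deviation given the weights, and use two elementary facts. First, for random variables $U,Y$ there is a number $a^*$, depending only on their covariances, such that
\begin{equation}\label{eq:line}
\|aU+Y\|\ge|a-a^*|\,\|U\|\qquad\text{for all }a.
\end{equation}
Second, if $a$ has a density bounded by $\phi$ and $0<\theta<1$, then
\begin{equation}\label{eq:moment}
\EE|a-a^*|^{-\theta}\le(2\phi)^\theta/(1-\theta),
\end{equation}
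the extreme case being the uniform law on an interval of length $1/\phi$ centered at $a^*$.

\begin{proof}[Proof of Proposition~\ref{prop:terminal}]
(i) Let $t=z_j$ with $j\le k$. Its parents in $G_W$ form $P_j$, and its children are $z_{j-1},\dots,z_1$. Reverse the edges $t\to z_{j-1},\dots,t\to z_1$ in this order. When $t\to z_i$ is reached, $t$ has parents $P_i\setminus t$ and $z_i$ has parents $P_i$. The edge is therefore covered, and reversing a covered edge gives a Markov equivalent DAG \cite{Chi}. In the final DAG, $t$ is a sink with parents $Q\setminus t$, and the subgraph on $W\setminus t$ is unchanged. Marginalizing over this sink shows that $X_{W\setminus t}$ is Markov to $G_{W\setminus t}$. Adding the same sink to two equivalent DAGs gives equal skeletons and equal $v$-structures, which proves the last claim.

(ii) By definition $t\in P_k$. Let $z=z_{k+1}$ be the last node of $P_k$, and let $S=P_k\cup L$.

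Suppose first that $z$ is $t$ or a child of $t$. Then $\pa(z)\cap W\subset P_{k+1}$, and the inclusion is strict by the maximality of $k$. Take $u\in P_{k+1}\setminus\pa(z)$. The set $S$ contains $\pa(z)\cap W$ and no proper descendant of $z$. The local Markov property gives $\rho^S_{uz}=0$.

Otherwise $z$ is later than $t$ and not adjacent to it. Every common child of $t$ and $z$ in $G_W$ lies in $Q$ and is later than $z$, so it is one of $z_1,\dots,z_k$. Let $W'$ be $W$ minus the descendants of $z_1,\dots,z_k$. The removed nodes are descendants of $t$ and are later than all of $P_k$, so $S\subset W'$. The set $W'$ is closed under taking parents in $G_W$, so $X_{W'}$ is Markov to $G_{W'}$. The blanket of $t$ in $G_{W'}$ is contained in $P_k\setminus z$. Given the other nodes of this blanket, $X_t$ is independent of the rest of $X_{W'}$. Hence $\rho^S_{tz}=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
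Statement (W1) fails with probability at most $2\phi p^2B^{-4}\le2\phi B^{-2}$.

For (W2), write $X_v=\tau_{uv}X_u+Y$, where $Y$ is the value of $X_v$ when the equation of $u$ is replaced by $X_u=0$. Neither $\tau_{uv}$ nor $Y$ depends on the weights into $u$. By \eqref{eq:line}, for each $w\in\pa(u)$ we have $\|X_v\|\ge B^{-5}|\tau_{uv}|\,\|X_w\|$, except with probability $2\phi B^{-5}$. Also $\|X_v\|\ge|\tau_{uv}|\sigma_u$. Outside an event of probability $2\phi p^3B^{-5}\le2\phi B^{-2}$, it follows that for all $u,v$,
\[
|\tau_{uv}|\,\|X_u\|\le|\tau_{uv}|\Bigl(\sigma_u+r\sum_{w\in\pa(u)}\|X_w\|\Bigr)\le(1+prB^5)\|X_v\|\le B^7\|X_v\| .
\]

For (W3) and (W4), we first show that, conditionally on the weights into all nodes earlier than $y$,
\begin{equation}\label{eq:small}
\PP(\xi_y\le x)\le480\,\phi\sqrt x\qquad(x>0).
\end{equation}
We use the following result, which Rudelson and Vershynin \cite{RV} derive from theorems of Rogozin and Ball. If $a_1,\dots,a_d$ are independent with densities bounded by $\phi$, and $g\in\mathbb R^d$ is nonzero, then $\sum_i g_ia_i$ has a density bounded by $\sqrt2\,\phi/|g|$, where $|g|$ is the Euclidean norm.

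Let $T=\sum_{u\in\pa(y)}\nu_u$, $U=\sum_{u\in\pa(y)}X_u^2$ and $Y=\sum_{u\in\pa(y)}a_{uy}X_u$. Then $\EE U=T$ and $\EE U^2\le3T^2$, so $\PP(U\ge T/2)\ge1/12$ by the Paley--Zygmund inequality. Let $\mathcal A$ be the event that $U\ge T/2$ and $|Y|\le5\sqrt{xT}$. For any weights into $y$ with $\xi_y\le x$, we have $\|Y\|^2\le xT$. By Chebyshev's inequality, $\mathcal A$ then has conditional probability at least $1/12-1/25>1/24$. On the other hand, for any values of the $X_u$ with $U\ge T/2$, the density of $Y$ is at most $2\phi/\sqrt T$. So $\PP(\mathcal A)\le20\phi\sqrt x$, and \eqref{eq:small} follows.

Under the same conditioning, \eqref{eq:small} yields
\begin{equation}\label{eq:xi}
\EE(1+\xi_y)^{-1}\le q,\qquad \EE\,\xi_y^{-1/4}\le1+480\phi .
\end{equation}
The first bound uses $\PP(\xi_y\le(960\phi)^{-2})\le1/2$. Since $\xi_y$ is determined by the weights into $y$ and into earlier nodes, these bounds multiply over distinct nodes.

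In a clique $y_1\succ\dots\succ y_j$ we have $\nu_{y_i}\ge\xi_{y_i}(\nu_{y_{i+1}}+\dots+\nu_{y_j})$. Hence
\[
\nu_{y_1}+\dots+\nu_{y_j}\ge\nu_{y_j}\prod_{i<j}(1+\xi_{y_i}).
\]
The reciprocal of the product has expectation at most $q^{j-1}$. By Markov's inequality, (W3) fails for a given family and a given $j$ with probability at most $B^{-4}$. There are at most $p^2$ such pairs.

For (W4), fix $z$. The weights $a_{yz}$ are independent of each other and of all $\xi_y$ with $y\prec z$. We have $R_{yz}^{1/4}\le1+(2r^2)^{1/4}|a_{yz}|^{-1/2}\xi_y^{-1/4}$. By \eqref{eq:moment} and \eqref{eq:xi}, the fourth root of the product in (W4) has expectation at most $C_1^m$. So the product exceeds $N$ with probability at most $B^{-3}$, and there are $p$ choices of $z$. Adding the four failure probabilities proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:adaptive}]
We first reduce degeneracy to conditions on single weights. Let $e=(u,c)$ be an edge with $u,c\in S$, where $c$ has no proper descendant in $S$. Let $\beta_v$ be the coefficient of $X_v$ in the regression of $X_c$ on $X_{S\setminus c}$. Changing $a_e$ adds a multiple of $X_u$ to $X_c$ and leaves $X_{S\setminus c}$ unchanged. Hence $\beta_u-a_e$, the other $\beta_v$, $K^S_{cc}$ and $K^{S\setminus c}$ do not depend on $a_e$. By block inversion, for $v\in S\setminus\{u,c\}$,
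\[
\frac{K^S_{uc}}{K^S_{cc}}=-\beta_u,\qquad \frac{K^S_{uv}}{K^S_{cc}}=\frac{K^{S\setminus c}_{uv}}{K^S_{cc}}+\beta_u\beta_v .
\]
Let $I(S,e)$ be the set of values of $a_e$ for which either $|\beta_u|\le\gamma$, or some $v\in S\setminus\{u,c\}$ has $|\beta_v|>\gamma$ and $|K^S_{uv}|\le\gamma^2K^S_{cc}$. This is a union of at most $p$ intervals of length at most $2\gamma$, and it is determined by the other weights. For all other pairs $(S,e)$ put $I(S,e)=\emptyset$.

If $S$ is degenerate, then $a_e\in I(S,e)$ for some edge $e$. Indeed, if the offending pair is $\{u,c\}$, take $e=(u,c)$. If it consists of two parents $u,v$ of $c$, take $e=(v,c)$ when $|\beta_v|\le\gamma$, and $e=(u,c)$ otherwise.

Now fix an edge $e=(u,c)$, the errors and all other weights. We count the sets that occur in $\mathcal F$ for \emph{some} value of $a=a_e$. The columns of the data matrix have the form
\[
\mathbf X_v(a)=\mathbf X_v(0)+a\,\tau_{cv}\mathbf X_u,
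\]
where $\tau_{cv}$ and $\mathbf X_u$ do not depend on $a$. This is a rank-one perturbation, so every minor of $\mathbf X$ is affine in $a$. By the Cauchy--Binet formula, every minor of $\hat\Sigma$ has degree at most two in $a$. Also, $\hat\Sigma$ is positive definite for every $a$.

After clearing a positive common denominator, each comparison of two values $\hat h_v$ is given by the sign of a polynomial in $a$ of degree at most four. For fixed $z$ and $F$, each comparison of two scores in 2(b) is given by the sign of a polynomial of degree at most six. In either case, the nonzero polynomials have fewer than $3p^2$ roots in total. So at most $7p^2$ different orderings occur as $a$ ranges over $\mathbb R$.

The graph and the ranking by $\hat h$ determine the pairs $(W,t)$ examined in the ideal run and all their blankets. There are at most $p^2$ such pairs. For each of them, at most $7p^2\Lambda$ sets $P$ can arise as $a$ varies. The set $L$ is a final segment of the ranking of $W$ that omits $t$, so it has at most $p$ possible values. There are also at most $p$ sets of the second kind in the definition of $\mathcal F$. Altogether, $\mathcal F$ is contained in a collection of at most
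\[
7p^2\cdot p^2\cdot(7p^3\Lambda+p)\le56p^7\Lambda
\]
sets, and this collection does not depend on $a$.

The probability that $a_e\in I(S,e)$ for some $S\in\mathcal F$ is therefore at most $56p^7\Lambda\cdot2p\gamma\phi$. Summing over the edges gives at most $112\,\phi\,p^{10}\Lambda\gamma\le B^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drop}]
(i) By independence and centering, $\EE\nu_v=\sigma_v^2+\sum_{u\in\pa(v)}\EE a_{uv}^2\,\EE\nu_u$. Induction along the order gives $\EE\nu_v\le p\kappa$. Now use $\Delta\le\max_v\nu_v$ and Markov's inequality.

(ii), (iii) We use fractional moments along a path, as in the method of Aizenman and Molchanov \cite{AM}. For an edge $u\to v$, condition on the weights into all nodes earlier than $v$. By \eqref{eq:line} and \eqref{eq:moment}, the conditional expectation of $(\nu_u/\nu_v)^{\theta/2}$ is at most $c_\theta=(2\phi)^\theta/(1-\theta)$. If $u$ is joined to $v$ by a directed path of length $j$, successive conditioning gives $\EE(\nu_u/\nu_v)^{\theta/2}\le c_\theta^j$.

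For (ii), take $\theta=1/2$, so that $c_\theta=\sqrt{8\phi}$, and use shortest paths. For (iii), the derivative of $\log c_\theta$ at $\theta=0$ is $1+\log(2\phi)<0$, so $c_\theta<1$ for some $\theta>0$. In both cases, Markov's inequality and a union bound over pairs $(u,v)$ complete the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} M. Aizenman and S. Molchanov (1993). Localization at large disorder and at extreme energies: an elementary derivation. \emph{Comm. Math. Phys.} \textbf{157}, 245--278.
\bibitem{Chi} D. M. Chickering (1995). A transformational characterization of equivalent Bayesian network structures. In \emph{Proc. UAI}.
\bibitem{DKY} C. Daskalakis, V. Kandiros and R. Yao (2025). Learning Gaussian DAG models without condition number bounds. arXiv:2511.06164.
\bibitem{FZU} M. Franquesa Mon\'es, J. Zhang and C. Uhler (2026). On the number of conditional independence tests in constraint-based causal discovery. arXiv:2603.21844.
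\bibitem{GTA} M. Gao, W. M. Tai and B. Aragam (2022). Optimal estimation of Gaussian DAG models. arXiv:2201.10548.
\bibitem{GH} A. Ghoshal and J. Honorio (2018). Learning linear structural equation models in polynomial time and sample complexity. In \emph{Proc. AISTATS}.
\bibitem{KB} M. Kalisch and P. B\"uhlmann (2007). Estimating high-dimensional directed acyclic graphs with the PC-algorithm. \emph{J. Mach. Learn. Res.} \textbf{8}, 613--636.
\bibitem{LUSB} S. Lin, C. Uhler, B. Sturmfels and P. B\"uhlmann (2014). Hypersurfaces and their singularities in partial correlation testing. \emph{Found. Comput. Math.} \textbf{14}, 1079--1116.
\bibitem{MAGK} E. Mokhtarian, S. Akbari, A. Ghassami and N. Kiyavash (2021). A recursive Markov boundary-based approach to causal structure learning. arXiv:2010.04992.
\bibitem{PK} G. Park and Y. Kim (2019). Identifiability of Gaussian linear structural equation models with homogeneous and heterogeneous error variances. arXiv:1901.10134.
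\bibitem{PB} J. Peters and P. B\"uhlmann (2014). Identifiability of Gaussian structural equation models with equal error variances. \emph{Biometrika} \textbf{101}, 219--228.
\bibitem{RU} G. Raskutti and C. Uhler (2018). Learning directed acyclic graph models based on sparsest permutations. \emph{Stat} \textbf{7}, e183.
\bibitem{RSW} A. G. Reisach, C. Seiler and S. Weichwald (2021). Beware of the simulated DAG! Causal discovery benchmarks may be easy to game. arXiv:2102.13647.
\bibitem{RTSCW} A. G. Reisach, M. Tami, C. Seiler, A. Chambaz and S. Weichwald (2023). A scale-invariant sorting criterion to find a causal order in additive noise models. arXiv:2303.18211.
\bibitem{RV} M. Rudelson and R. Vershynin (2015). Small ball probabilities for linear images of high-dimensional distributions. \emph{Int. Math. Res. Not.} \textbf{2015}, 9594--9617.
\bibitem{SS} A. Sondhi and A. Shojaie (2019). The reduced PC-algorithm: improved causal structure learning in large random networks. \emph{J. Mach. Learn. Res.} \textbf{20}.
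\bibitem{ST} D. A. Spielman and S.-H. Teng (2004). Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. \emph{J. ACM} \textbf{51}, 385--463.
\bibitem{SGS} P. Spirtes, C. Glymour and R. Scheines (2000). \emph{Causation, Prediction, and Search}, 2nd ed. MIT Press.
\bibitem{URBY} C. Uhler, G. Raskutti, P. B\"uhlmann and B. Yu (2013). Geometry of the faithfulness assumption in causal inference. \emph{Ann. Statist.} \textbf{41}, 436--463.
\bibitem{GB} S. van de Geer and P. B\"uhlmann (2013). $\ell_0$-penalized maximum likelihood for sparse directed acyclic graphs. \emph{Ann. Statist.} \textbf{41}, 536--567.
\bibitem{VP} T. Verma and J. Pearl (1990). Equivalence and synthesis of causal models. In \emph{Proc. UAI}.
\bibitem{ZS} J. Zhang and P. Spirtes (2003). Strong faithfulness and uniform consistency in causal inference. In \emph{Proc. UAI}.
\end{thebibliography}

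\end{document}
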